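# On the exact moments of the transmission eigenvalues in disordered wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute all symmetric polynomial moments of the solution of the Dorokhov–Mello–Pereyra–Kumar equation, for every length, every number of channels $N$ and every $\beta>0$. The answer is a sum of positive integrals built from gamma functions, polynomials and a Gaussian, and contains no spherical function. For $\beta=1,2,4$ the number of integrations is bounded independently of $N$. We obtain closed expressions for the mean conductance at $\beta=1,4$, the thick-wire limit of the whole eigenvalue distribution, and exact amplitudes in the insulating regime. We also prove that the conductance variance tends to $2/(15\beta)$ throughout the metallic regime.

---

Phase-coherent transport through a wire with $N$ channels is governed by its transmission eigenvalues $T_1,\dots,T_N\in[0,1]$ [1]. With $g_n=\sum_iT_i^n$, the dimensionless conductance is $g=g_1$ and the shot noise is $g_1-g_2$. Set
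$$T_i=\frac1{1+\lambda_i},\qquad \lambda_i=\sinh^2x_i,\qquad \theta=\frac\beta2,\qquad t=\frac{2L}{(\beta N+2-\beta)\ell},$$
where $L$ is the length, $\ell$ the mean free path and $\beta$ the symmetry index. The joint density obeys the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [2]
$$\partial_t\mathcal P=\sum_i\partial_{\lambda_i}\,\lambda_i(1+\lambda_i)J\,\partial_{\lambda_i}\,J^{-1}\mathcal P,\qquad J=\prod_{i<j}|\lambda_i-\lambda_j|^\beta, \tag{1}$$
with all $T_i=1$ at $t=0$.

Beenakker and Rejaei [3] solved (1) for $\beta=2$, and Caselle [4] expressed the solution for $\beta=1,2,4$ through zonal spherical functions $\Phi_z$. Write $\Gamma(a\pm z)=\Gamma(a+z)\Gamma(a-z)$, and similarly for two signs. His result, in which his spectral variable is $-2iz$, reads
$$\mathcal P=C\,J\int_{(i\mathbb R)^N}e^{-t\varepsilon(z)}\,\Phi_z(x)\prod_{i<j}K(z_i,z_j)\prod_i v(z_i)\frac{dz_i}{2\pi i}, \tag{2}$$
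where
$$\varepsilon(z)=\sum_i(\delta_i^2-z_i^2),\quad \delta_i=\tfrac12+\theta(i-1),\quad v(z)=\frac{\Gamma(\frac12\pm z)^2}{\Gamma(\pm2z)},\quad K(z,z')=\frac{\Gamma(\theta\pm z\pm z')}{\Gamma(\pm z\pm z')}.$$
For other $\beta>0$ one takes for $\Phi_z$ the Heckman–Opdam function [5]. Then (2) is again a probability density, and $\mathcal P/J$ has Gaussian decay in $x$ [6]. We denote its averages by $\langle\cdot\rangle$.

For $\beta=2$ the function $\Phi_z$ is given by a determinant. Frahm [7] found the correlation functions in this case, and Wang and Wolfs [8] have recently established their large-$N$ limits and proved universality of the conductance fluctuations.

For $\beta=1,4$, Eq. (2) was evaluated in [4] only asymptotically, in the metallic and insulating regimes. The exact results in between come from the supersymmetric $\sigma$ model. They concern $N=\infty$ and the lowest moments: $\langle g\rangle$ and $\langle g^2\rangle$ [9,10], with later extensions to shot noise and to other symmetry classes [11]. The metallic variance $2/(15\beta)$ follows from the moment expansion of Mello and Stone [12], and was left as a conjecture in the rigorous treatment [13].

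Here we eliminate $\Phi_z$ and obtain every moment, at every $N$, $t$ and $\beta$. Since the $T_i$ are bounded, these moments determine $\mathcal P$. The method is to insert the factor
$$f_\nu=\prod_iT_i^{\,\nu},$$
compute the average for large $\nu$, and continue to $\nu=0$. The continuation follows the residue method of Neretin for Berezin kernels and of Stokman for Koornwinder polynomials [14]. Expanding transport moments in symmetric functions is familiar from chaotic cavities [15].

Put $d_i=\delta_i-\nu$. Give the box $\square=(i,j)$ of a Young diagram the content
$$c(\square)=j-1-\theta(i-1).$$
We need three known facts.

**1]** Let $A(z)$ be a symmetric polynomial in $z_1^2,\dots,z_N^2$, with degree counted in these squares. There is a differential operator $A(\mathcal D)$, a polynomial in the Cherednik operators, with $A(\mathcal D)\Phi_z=A(z)\Phi_z$ [5]. These operators commute. The spherical transform $\hat f(z)=\int f\,\Phi_zJ\,d\lambda$ turns $A(\mathcal D)$ into multiplication by $A(z)$. The adjoint of the operator in (1) is $\mathcal L=-\varepsilon(\mathcal D)$.

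In the chamber $0<x_1<\dots<x_N$, the difference $A(\mathcal D)-A(\delta+\frac12\partial_x)$ has coefficients that are power series without constant term in $e^{-2x_1}$ and the $e^{-2(x_{i+1}-x_i)}$.

After conjugation by $f_\nu$, each Cherednik operator acts on polynomials in the $\tanh x_i$ and raises their degree by at most one ([16], Sec. 4). Hence $f_\nu^{-1}A(\mathcal D)f_\nu$ acts on symmetric polynomials in $T$ and raises their degree by at most $\deg A$.

**2]** For $\nu>2\delta_N$ and imaginary $z$,
$$\hat f_\nu(z)=C'\prod_{i=1}^N\frac{\Gamma(-d_N\pm z_i)}{\Gamma(\nu-\theta(i-1))^2}, \tag{3}$$
with $C'$ independent of $\nu$ and $z$. For the Hermitian symmetric spaces this was proved by Unterberger and Upmeier [17]. In general it is Lemma 3.1 and Theorem 3.2 of Zhang [16], with his multiplicities $\iota=1$, $a=\beta$ and, by continuity, $b=0$.

**3]** For a partition $\kappa$, the Jack polynomial [18] and Okounkov's interpolation polynomial [19] are
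$$P_\kappa(T)=\sum_\tau\psi_\tau\prod_{\square\in\kappa}T_{\tau(\square)},\qquad Q_\kappa(z)=\sum_\tau\psi_\tau\prod_{\square\in\kappa}\Big[\big(d_{\tau(\square)}-c(\square)\big)^2-z_{\tau(\square)}^2\Big]. \tag{4}$$
Here $\tau$ runs over the fillings of $\kappa$ by $1,\dots,N$ that decrease weakly along rows and strictly down columns. The $\psi_\tau>0$ are the explicit Jack weights of [18] for the parameter $1/\theta$.

The polynomial $Q_\kappa$ is symmetric in the $z_i^2$, with top part $P_\kappa(-z^2)$. It vanishes at $z=d-\mu$ for every partition $\mu\ne\kappa$ with $|\mu|\le|\kappa|$. For large $\nu$ it does not vanish at $d-\kappa$.

The Pieri rule reads $gP_\kappa=\sum_\square a_\square P_{\kappa+\square}$ with $a_\square>0$. We also have [18]
$$g^n=n!\sum_{|\kappa|=n}\frac{P_\kappa}{b_\kappa},\qquad g_n=n\sum_{|\kappa|=n}\frac{c_\kappa P_\kappa}{b_\kappa}, \tag{5}$$
where $b_\kappa=\prod_\square(\mathrm{arm}+\theta\,\mathrm{leg}+1)$ and $c_\kappa=\prod_{\square\ne(1,1)}c(\square)$.

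The $P_\kappa$ form a basis of the symmetric polynomials, so it suffices to find $\langle P_\kappa\rangle$.

*The average at large $\nu$.*

The following identity makes Proposition 4.3 of [16] explicit. It is a close relative of the description of Shimura operators by Sahi and Zhang [20].

**Lemma 1.** For large $\nu$,
$$Q_\kappa(\mathcal D)f_\nu=\prod_{\square\in\kappa}(\nu+c(\square))^2\;f_\nu P_\kappa .$$

*Proof.* In the variables $T_i$,
$$\mathcal L=\sum_i\big[T_i^2(1-T_i)\partial_i^2-T_i^2\partial_i\big]+2\theta\sum_{i\ne j}\frac{(1-T_i)T_iT_j}{T_i-T_j}\,\partial_i=\mathcal L_0-\mathcal L_1, \tag{6}$$
where $\mathcal L_0$ preserves the degree and $\mathcal L_1$ raises it by one. Up to a multiple of the Euler operator, $\mathcal L_0$ is the operator that defines the Jack polynomials. Thus
$$\mathcal L_0f_\nu P_\kappa=-\varepsilon(d-\kappa)f_\nu P_\kappa,$$
and adding a box increases this eigenvalue by $2(\nu+c(\square))$. Direct computation gives $[\mathcal L_0,g]=2\sum_iT_i^2\partial_i$ and $[\mathcal L_0,[\mathcal L_0,g]]=4\mathcal L_1$. Therefore
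$$\big(\varepsilon(\mathcal D)-\varepsilon(d-\kappa)\big)f_\nu P_\kappa=\mathcal L_1f_\nu P_\kappa=\sum_\square a_\square(\nu+c(\square))^2f_\nu P_{\kappa+\square}. \tag{7}$$

Let $n=|\kappa|$, and let the operators $f_\nu^{-1}A(\mathcal D)f_\nu$ act on symmetric polynomials modulo terms of degree greater than $n$. By **1]**, the symmetric monomial $\mathfrak m_\mu$ is sent to $A(d-\mu)\mathfrak m_\mu$, plus monomials of the same degree that are lower in dominance order, plus terms of higher degree.

For large $\nu$, no two points $d-\mu$ are related by permutations and sign changes. So these commuting triangular operators have a joint eigenbasis labelled by the $\mu$ with $|\mu|\le n$. The vector labelled by $\kappa$ is $\mathfrak m_\kappa$ plus lower monomials of degree $n$. It is an eigenvector of $\mathcal L_0$, so it equals $P_\kappa$.

By **3]**, $Q_\kappa(\mathcal D)$ annihilates all the other basis vectors. Hence $Q_\kappa(\mathcal D)f_\nu=C_\kappa f_\nu P_\kappa$ up to terms of degree greater than $n$. The degree bound in **1]** excludes such terms.

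To find $C_\kappa$, note that
$$\big(\varepsilon(z)-\varepsilon(d-\kappa)\big)Q_\kappa=\sum_\square a_\square Q_{\kappa+\square}.$$
Indeed, the difference of the two sides has degree at most $n$ and vanishes at all $d-\mu$ with $|\mu|\le n$, so it is zero by **3]**. Apply this identity to $f_\nu$ and compare with (7). We get $C_{\kappa+\square}=(\nu+c(\square))^2C_\kappa$, with $C_\emptyset=1$. ∎

Now integrate $f_\nu P_\kappa$ against (2). The integrals can be interchanged, because $\Phi_z$ is bounded and $f_\nu J$ is integrable. Lemma 1 and (3) give
$$\langle f_\nu P_\kappa\rangle=\frac{C''\,I(\nu)}{\prod_{i=1}^N\Gamma(\nu+\kappa_i-\theta(i-1))^2}, \tag{8}$$
$$I(\nu)=\frac1{2^NN!}\int_{(i\mathbb R)^N}Q_\kappa\,e^{-t\varepsilon}\prod_{i<j}K(z_i,z_j)\prod_iv(z_i)\,\Gamma(-d_N\pm z_i)\frac{dz_i}{2\pi i},$$
where $C''$ depends only on $N$ and $\theta$. The left side of (8) is analytic for $\operatorname{Re}\nu>0$ and continuous up to $\nu=0$. The integral is analytic for $\operatorname{Re}\nu>\delta_N$. Below that value, poles cross the contours.

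*Continuation in $\nu$.*

A *sector* $\sigma$ consists of an integer $0\le r\le N$ and integers $\mu_{r+1}\ge\dots\ge\mu_N\ge0$. Put $\mu_i=0$ for $i>N$ and $m=\mu_{r+1}$. For $1\le j\le m$, let $l_j$ be the largest $i$ with $\mu_i\ge j$. Define
$$y_i=d_i-\mu_i\ \ (i>r),\qquad M=d_{N+1},\qquad h_j=d_{l_j}-j+1,$$
$$H_j(z)=(h_j^2-z^2)\big((h_j+\theta-1)^2-z^2\big),\qquad G(y)=\frac{\Gamma(\frac12+y)^2}{\Gamma(\theta)\,\Gamma(2y)\,\Gamma(2y+\theta)}. \tag{9}$$
With $y=d_{r+1}-m$, set
$$F_\sigma(z)=\frac{\Gamma(M\pm z)\,\Gamma(\theta-y\pm z)}{\Gamma(y\pm z)\prod_{j\le m}H_j(z)},\qquad B_\sigma=\prod_{i=r+1}^N\frac{\Gamma(M\pm y_i)\,\Gamma(\frac12-y_i)^2\,G(y_i)}{\prod_{j\le\mu_i}H_j(y_i)}. \tag{10}$$
For $j\le\mu_i$ we have
$$h_j-y_i=\theta(l_j-i)+\mu_i-j+1\ge1. \tag{11}$$
So $B_\sigma$ is analytic for $\operatorname{Im}\nu>0$.

The recursion $\Gamma(a+1)=a\Gamma(a)$ shows that $F_\sigma$ is unchanged if $m$ is increased and the added columns are given $l_j=r$. We call this *padding*. Finally, with $z_i=y_i$ for $i>r$, let
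$$I_\sigma(\nu)=\frac{B_\sigma}{2^rr!}\int_{(i\mathbb R)^r}Q_\kappa\,e^{-t\varepsilon}\prod_{i<j\le r}K(z_i,z_j)\prod_{i\le r}v(z_i)F_\sigma(z_i)\frac{dz_i}{2\pi i}.$$
For $r=N$ we have $F_\sigma=\Gamma(-d_N\pm z)$, which gives the original integral.

**Lemma 2.** Let $\operatorname{Re}\nu>0$ and $\operatorname{Im}\nu>0$, and suppose that no $\delta_i-\operatorname{Re}\nu$ is an integer. The continuation of $I$ to $\nu$ is the sum of the $I_\sigma(\nu)$ over the sector $r=N$ and all other sectors with $\operatorname{Re}y_{r+1}>0$.

*Proof.* Call $\sigma'$ a child of $\sigma$ if it has $r-1$ in place of $r$ and one more integer $\mu_r\ge\mu_{r+1}$. Padding $F_\sigma$ to $m=\mu_r$ gives
$$F_\sigma(z)=\frac{\Gamma(M\pm z)\,\Gamma(-y_r\pm z)}{\Gamma(y_r+\theta\pm z)\prod_{j\le\mu_r}H_j(z)},$$
where the $H_j$ are those of $\sigma'$. We read off
$$F_\sigma(z)K(z,y_r)=F_{\sigma'}(z),\qquad -\operatorname*{Res}_{z=-y_r}\,v(z)F_\sigma(z)=\frac{B_{\sigma'}}{B_\sigma}. \tag{12}$$
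In the second identity, the factor $\Gamma(-2y_r)$ cancels against the one in $v(y_r)$.

Now decrease $\operatorname{Re}\nu$ at fixed $\operatorname{Im}\nu$. The Gaussian factor controls all integrals at infinity. Take a sector with $r<N$ and $\operatorname{Re}y_{r+1}\ge0$. Then $\operatorname{Re}M\ge\theta$, and $\operatorname{Re}h_j\ge1$ by (11). So the only poles that can reach the imaginary axis are those of $\Gamma(\theta-y\pm z)$. The same holds for $r=N$.

These poles are the points $z=\pm y_r$ of the children of $\sigma$. A pair of them crosses the axis when $\operatorname{Re}y_r=0$. At that moment they are simple, and they are distinct because $\operatorname{Im}\nu\neq0$.

Continue through a crossing by indenting all $r$ contours slightly, staying away from the poles of $v$ and $K$. Then straighten the contours one at a time. Each contributes twice the residue in (12). By the first identity in (12), the other variables then carry the factor $F_{\sigma'}$. This has no pole near the axis, so no second residue occurs. Since $2r/(2^rr!)=1/(2^{r-1}(r-1)!)$, the total added term is $I_{\sigma'}$.

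Each sector with $r<N$ has exactly one parent. That parent is already present at the crossing, because $y_{r+1}-y_r\ge\theta$. Hence each sector appears exactly once. Only finitely many crossings occur in $\operatorname{Re}\nu>0$. ∎

**Lemma 3.** Put $z_i=y_i$ for $i>r$. Then $Q_\kappa(z)=0$ unless $\mu_i\ge\kappa_i$ for all $i>r$. If $\nu=0$, $y_{r+1}>0$ and $z_1,\dots,z_r$ are imaginary, then $Q_\kappa(z)\ge0$.

*Proof.* In (4), a box with entry $i>r$ and content $c$ contributes
$$(\mu_i-c)(2y_i+\mu_i-c).$$
The entries greater than $r$ fill an initial segment of the first row. Along it, the integers $\mu_{\tau(1,j)}-j+1$ start at a nonnegative value and fall by at most one at each step. In a nonzero term they avoid zero, so they are all at least one.

Entries decrease down columns. Hence, in a nonzero term, every entry $i>r$ in column $j$ satisfies $\mu_i\ge j$, and so $\mu_i-c\ge1$. Under the second hypothesis all factors are then nonnegative.

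If $(i,j)\in\kappa$ and $i>r$, then $\tau(1,j)\ge i$. A nonzero term therefore requires $\mu_i\ge\mu_{\tau(1,j)}\ge j$, which is the first claim. ∎

*The limit $\nu\to0$.*

Let $\nu\to0$ along the ray $\arg\nu=\pi/4$. The sectors present are those with $\mu_{r+1}<\delta_{r+1}$, and by Lemma 3 we may assume $\mu_i\ge\kappa_i$ for $i>r$. Two factors could be singular.

The first is $\Gamma(\frac12-y_i)^2=\Gamma(\nu+\mu_i-\theta(i-1))^2$. With the denominator of (8) it forms the polynomial $\prod_{j=\kappa_i+1}^{\mu_i}(\nu+c(i,j))^2$.

The second is $\Gamma(\theta-y\pm ik)$. Near $k=0$ it is $O(|\nu^2+k^2|^{-1})$, hence $O(k^{-2})$ uniformly on the ray. This is compensated by $v(ik)=4\pi k\tanh\pi k$.

Dominated convergence therefore applies to every sector. To fix the constant, take $\kappa=\emptyset$. The factor $\Gamma(\nu)^{-2}$ removes all sectors with $r\ge1$, and $r=0$ forces $\mu=0$. Thus $\langle1\rangle=1$ gives
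$$1/C''=\prod_{i=1}^NG(\delta_i)\,\Gamma(M\pm\delta_i).$$

From now on $\nu=0$, so $d_i=\delta_i$ and $M=\theta N+\frac12$. We have proved our main result.

**Theorem.** For all $\beta>0$, $N\ge1$, $t>0$ and every partition $\kappa$ with at most $N$ rows,
$$\boxed{\ \langle P_\kappa(T)\rangle=\sum_{\sigma:\ \mu_{r+1}<\delta_{r+1}}U_{\kappa,\sigma}\int_{k_1>\dots>k_r>0}Q_\kappa(z)\,\chi_N(z)\,e^{-t\varepsilon(z)}\,w_\sigma(k)\,d^rk\ } \tag{13}$$
where $z=(ik_1,\dots,ik_r,y_{r+1},\dots,y_N)$ and
$$\chi_N(z)=\prod_{i=1}^N\frac{\Gamma(M\pm z_i)}{\Gamma(M\pm\delta_i)},\qquad U_{\kappa,\sigma}=\prod_{i\le r}\frac1{\Gamma(\kappa_i-\theta(i-1))^2}\ \prod_{i>r}\ \prod_{j=\kappa_i+1}^{\mu_i}c(i,j)^2,$$
$$w_\sigma=\prod_{i<j\le r}K(ik_i,ik_j)\ \prod_{i\le r}\frac{2k_i\tanh(\pi k_i)\,\Gamma(\theta-y_{r+1}\pm ik_i)}{G(\delta_i)\,\Gamma(y_{r+1}\pm ik_i)\prod_{j\le m}H_j(ik_i)}\ \prod_{i>r}\frac{G(y_i)}{G(\delta_i)\prod_{j\le\mu_i}H_j(y_i)}.$$
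The sum is finite and every integrand is nonnegative. The number of channels enters only through $\chi_N$ and the restrictions $r\le N$, $\mu_{N+1}=0$.

Positivity follows from (11) and Lemma 3. For the last statement, note that the largest entry $i$ of a filling in (4) sits in the box $(1,1)$, whose factor vanishes if $z_i=\delta_i$. So $Q_\kappa$, like $\varepsilon$ and $w_\sigma$, is unchanged when empty rows are appended.

We turn to the consequences. First, by (5), each $\langle g^n\rangle$ is the Laplace transform of a positive measure. Thus all conductance moments are completely monotone functions of the length.

Second, most sectors drop out when $\theta=p/q$ is rational, in lowest terms. The boxes of content zero are then $(1+nq,1+np)$, $n\ge0$. Suppose $\kappa$ contains $D$ of them. Then $\kappa_{Dq+1}\le Dp$, and this row makes $U_{\kappa,\sigma}$ vanish unless
$$r\le Dq,\qquad \mu_{Dq+1}\le Dp.$$
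So there are at most $Dq$ integrations, and at most $Dp$ sums whose range grows with $N$. For $D=1$, Eq. (13) becomes
$$\langle P_\kappa\rangle=\frac1{c_\kappa^2}\int Q_\kappa\,d\Omega,\qquad\text{in particular}\qquad\langle g\rangle=\int\varepsilon\,d\Omega, \tag{14}$$
with the single measure $d\Omega=\sum_\sigma U_{(1),\sigma}\,\chi_N\,e^{-t\varepsilon}\,w_\sigma\,d^rk$. Since $c_\kappa=0$ for $D>1$, Eqs. (5) and (14) give every $\langle g_n\rangle$, that is, all moments of the eigenvalue density. For $\beta=1,4$ they also cover every symmetric polynomial of degree at most five.

*The three symmetry classes.*

We evaluate $d\Omega$, padding to $m=p$ when $r=q$.

For $\beta=2$ we have $r=1$ and one column, ending in row $l$. Then $U=(l-1)!^2$, the $G$'s telescope to $1/G(\delta_l)$, and $\prod_iH_1(y_i)=(2l-2)!^2$. With $\varepsilon=k^2+(l-\frac12)^2$,
$$d\Omega=\sum_{l=1}^N\frac{2(2l-1)\,k\tanh\pi k}{\varepsilon^2}\ \frac{\Gamma(N+\frac12\pm ik)}{(N+l-1)!\,(N-l)!}\ e^{-t\varepsilon}\,dk .$$
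This reproduces Frahm's mean conductance [7].

For $\beta=1$ there is the sector $r=1$, $\mu=0$, and there are sectors with $r=2$ and one column ending in row $l\ge2$. In the latter,
$$U=\frac{(l-1)!^2}{4^{l-1}\pi},\qquad \frac1{G(\delta_{l-1})G(\delta_l)}=\frac{4^{l-1}\,\Gamma(l\pm\frac12)}{l-1},\qquad\prod_iH_1(y_i)=\frac{(2l-2)!\,(2l-3)!}{16^{\,l-2}\,l(l-1)},$$
and all other $G$'s cancel. With $M=(N+1)/2$ and $\varepsilon_l=k_1^2+k_2^2+\frac14[l^2+(l-1)^2]$, we obtain
$$\begin{aligned}\langle g\rangle={}&\pi\int_0^\infty dk\,\tanh^2(\pi k)\,\frac{\Gamma(M\pm ik)}{\Gamma(M\pm\frac12)}\,e^{-t(k^2+1/4)}\\&+\sum_{l=2}^N\frac{l(l-1)(2l-1)}{4\,\Gamma(M\pm\frac l2)\,\Gamma(M\pm\frac{l-1}2)}\int_{k_1>k_2>0}d^2k\ \varepsilon_l\,e^{-t\varepsilon_l}\\&\qquad\times\prod_\pm(k_1\pm k_2)\tanh\pi(k_1\pm k_2)\ \prod_{j=1,2}\frac{\Gamma(M\pm ik_j)}{\big(k_j^2+\frac{l^2}4\big)\big(k_j^2+\frac{(l-1)^2}4\big)}.\end{aligned} \tag{15}$$
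The measure $d\Omega$ is found by dividing the two integrands by $k^2+\frac14$ and by $\varepsilon_l$, respectively.

For $\beta=4$ we have $r=1$ and two columns. Put $\eta_1=2l_1-1$ and $\eta_2=2l_2-2$. In the nonempty rows, $y_i+\frac12$ takes the odd values below $\eta_2$ and the even values from $\eta_2+2$ to $\eta_1-1$. We have $U=[(\eta_1-1)!!\,(\eta_2-1)!!]^2$.

Since $1/G(n-\frac12)=s_ns_{n-1}$ with $s_n=(2n)!/((n-1)!!)^2$, the $G$'s telescope to $s_{\eta_1}s_{\eta_2}$. The product of the $H_j(y_i)$ is $(2\eta_1)!\,(2\eta_2)!/[4(\eta_1^2-\eta_2^2)]$, or twice this if $\eta_2=0$. Hence
$$d\Omega=\sum_{\eta_1,\eta_2}{}'\ \frac{8(\eta_1^2-\eta_2^2)\,k\,(k^2+\frac14)\tanh\pi k}{\prod_{j=1,2}\prod_\pm\big[k^2+(\eta_j\pm\frac12)^2\big]}\ \chi_N\,e^{-t\varepsilon}\,dk, \tag{16}$$
$$\varepsilon=k^2+\frac{\eta_1^2+\eta_2^2}2-\frac14,\qquad\chi_N=\frac{2^{1-4N}\pi\,\Gamma(2N+\frac12\pm ik)}{\prod_{j=1,2}\Gamma(N+\frac12\pm\frac{\eta_j}2)}.$$
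The sum is over odd $\eta_1$ and even $\eta_2$ with $0\le\eta_2<\eta_1<2N$. The prime halves the terms with $\eta_2=0$.

For $N=1$, all three cases reduce to the familiar single-channel mean
$$\langle g\rangle=2\pi\int_0^\infty \frac{k\tanh\pi k}{\cosh\pi k}\,e^{-t(k^2+1/4)}\,dk.$$
Setting $\chi_N=1$ and removing the upper limits of the sums gives the $\sigma$-model means of [9,10], up to the convention for spin degeneracy. In particular, (16) yields the mean in Eq. (5.8) of [10], whose variables are $2k$ and $\eta_1\pm\eta_2$, including the parity selection rule introduced there.

*Thick-wire limit.*

Fix $t>0$ and $\beta>0$. We claim that, as $N\to\infty$, **the random measure $\sum_iT_i\,\delta(T-T_i)$ on $[0,1]$ converges in law.** Its limit is determined by the moments (13), with $\chi_N=1$ and no restriction involving $N$. In particular, the conductance has a limiting distribution.

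We use the evolution equation
$$\partial_t\langle\varphi\rangle=\langle\mathcal L\varphi\rangle \tag{17}$$
for symmetric polynomials $\varphi(T)$. Its integrated form holds for $f_\nu\varphi$ at large $\nu$ by (2) and **1]**, and extends to $\nu=0$ by analyticity. From (6),
$$\mathcal Lg_n=\theta n\Big[\sum_{a=1}^{n-1}g_ag_{n-a}-\sum_{a=1}^{n}g_ag_{n+1-a}\Big]+(1-\theta)\,n\big[(n-1)g_n-ng_{n+1}\big]. \tag{18}$$

As in [7,10], this gives $\mathcal Lg\le-\theta_0g^2$, where $\theta_0=\min(1,\theta)$. Since $g_2-g_3\le g/4$,
$$\mathcal Lg^n\le-n\theta_0g^{n+1}+\tfrac14n(n-1)g^{n-1}.$$
By Jensen's inequality, $Y=\langle g^n\rangle^{1/n}$ satisfies $Y'\le-\theta_0Y^2+(n-1)/4$. Comparison with a supersolution gives, for every $N$,
$$\langle g^n\rangle^{1/n}\le\frac1{\theta_0t}+\sqrt{\frac{n-1}{4\theta_0}}. \tag{19}$$

Next, the product formula for the gamma function gives
$$\chi_N=\prod_i\prod_{n\ge0}\frac{(M+n)^2-\delta_i^2}{(M+n)^2-z_i^2}.$$
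Because $z_i^2\le\delta_i^2<M^2$, in each sector $\chi_N$ increases to $1$. By monotone convergence, $\langle P_\kappa\rangle$ increases to the stated limit. The limit is finite by (5) and (19).

The bound (19) on the total mass makes the laws of the random measures tight. Since $g_n\le g$, it also shows that the $g_n$ have all exponential moments in any subsequential limit. Their joint moments therefore determine their joint law, which in turn determines the law of the measure. This proves the claim.

*Insulating regime $(t\gg1)$.*

For $\kappa\ne\emptyset$, the sector $r=0$ does not contribute. Apart from $r=1$, $\mu=0$, every remaining sector has $\varepsilon\ge\frac14+\beta$. Indeed, its second row contributes at least $\delta_2^2-(\delta_2-1)^2=\beta$.

In the sector $r=1$, $\mu=0$, only one-row partitions survive, and $Q_{(n)}=\Gamma(n-\frac12\pm ik)/\Gamma(-\frac12\pm ik)$. Thus for $t\ge1$,
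$$\langle g^n\rangle=\frac{2\,\Gamma(\theta)\Gamma(\theta+1)}{\Gamma(n)^2\,\Gamma(\theta N)\Gamma(\theta N+1)}\int_0^\infty k\tanh(\pi k)\,\frac{\Gamma(n-\frac12\pm ik)\,\Gamma(\theta N+\frac12\pm ik)}{\Gamma(\theta+\frac12\pm ik)}\,e^{-t(k^2+1/4)}\,dk+E_n .$$
Positivity and (19) at $t=1$ give $0\le E_n\le C_{n,\beta}\,e^{-(1/4+\beta)t}$, uniformly in $N$. Laplace's method then yields
$$\langle g^n\rangle\sim\frac{\pi^{3/2}}2\,\frac{\Gamma(n-\frac12)^2}{\Gamma(n)^2}\ \frac{\Gamma(\theta)\Gamma(\theta+1)}{\Gamma(\theta+\frac12)^2}\ \frac{\Gamma(\theta N+\frac12)^2}{\Gamma(\theta N)\Gamma(\theta N+1)}\ \frac{e^{-t/4}}{t^{3/2}}. \tag{20}$$
For $n=1$, $\beta=4$ and $N\to\infty$, the amplitude is $\frac{16}9\pi^{3/2}$, in agreement with Eq. (5.9) of [10].

*Metallic regime $(t\ll1)$.*

Here many sectors contribute, and it is simpler to work with (17) directly. Put $u=1/(1+\theta Nt)$. We prove that, for $t\le1$ and uniformly in $N$,
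$$\operatorname{Var}g=\frac2{15\beta}\,\big(1-6u^5+5u^6\big)+O(t). \tag{21}$$
The leading term is that of Mello and Stone [12], and the uniform error bound is what we add. It implies $\operatorname{Var}g\to2/(15\beta)$ whenever $L/\ell\to\infty$ and $L/(N\ell)\to0$. This extends the $\beta=2$ theorem of [8] to all $\beta>0$.

Keep only the first bracket in (18). The resulting ordinary differential equations, with initial values $N$, are solved by
$$\bar g_1=\bar g=Nu,\qquad\bar g_2=\bar g\Big(\frac23+\frac{u^3}3\Big),\qquad\bar g_3=\bar g\Big(\frac8{15}+\frac{u^3}3-\frac{u^5}5+\frac{u^6}3\Big).$$
Let $X_n=g_n-\bar g_n$, which vanishes at $t=0$. Below, $C$ denotes constants depending only on $\beta$. We use $0\le g_n\le g$ and $\bar g\ge1/(1+\theta)$.

By (18), $(\partial_t+\mathcal L)X_1=-\theta(g+\bar g)X_1-(1-\theta)g_2$. Therefore
$$\begin{aligned}(\partial_t+\mathcal L)X_1^4&\le(g+\bar g)\big(-4\theta X_1^4+4|1-\theta|\,|X_1|^3+3X_1^2\big)\\&\le(g+\bar g)(C-2\theta X_1^4)\le\bar g\,(C'-2\theta X_1^4).\end{aligned}$$
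For the last step, use $g+\bar g\ge\bar g$ where $C-2\theta X_1^4\le0$. Elsewhere $X_1$ is bounded, so $g+\bar g$ is at most a constant times $\bar g$. It follows from (17) that $\langle X_1^4\rangle\le C$.

For $n=2,3$, Eq. (18) gives
$$(\partial_t+\mathcal L)X_n=-2n\theta\,\bar g\,X_n+R_n,\qquad|R_n|\le C\,(\bar g+|X_1|)\Big(1+\sum_{j<n}|X_j|\Big).$$
Hence $\langle R_2^2\rangle\le C\bar g^2$. The second-order part of $\mathcal LX_2^2$ is $8(g_4-g_5)\le 8g$, so
$$\partial_t\langle X_2^2\rangle\le\bar g\,\big(C-4\theta\langle X_2^2\rangle\big),$$
and $\langle X_2^2\rangle\le C$. Then $\langle|R_3|\rangle\le C\bar g$, which gives $|\langle X_3\rangle|\le C$.

Finally, $V=\operatorname{Var}g$ obeys the exact equation
$$V'=-4\theta\bar gV+2(\bar g_2-\bar g_3)-2\theta\operatorname{Cov}(X_1,X_1^2)-2(1-\theta)\operatorname{Cov}(X_1,X_2)+2\langle X_2-X_3\rangle .$$
The last three terms are bounded. Without them, the solution with $V(0)=0$ is the leading term of (21). Since the coefficient of $V$ is negative, they change the solution by at most $Ct$. This proves (21).

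We close by returning to the joint density. In the variables $T_i$ it equals $\prod_{i<j}|T_i-T_j|^\beta$ times $(\mathcal P/J)\prod_iT_i^{-2-\beta(N-1)}$. The second factor is bounded, by the Gaussian decay of $\mathcal P/J$. Let $\mathcal J_\kappa$ be the multivariable Jacobi polynomials, orthonormal on $[0,1]^N$ for the first factor. They are explicit finite combinations of Jack polynomials [19]. Then
$$\mathcal P(T,t)=\prod_{i<j}|T_i-T_j|^\beta\ \sum_\kappa\langle\mathcal J_\kappa\rangle\,\mathcal J_\kappa(T).$$
The series converges in the weighted $L^2$ norm for every $t>0$, and each coefficient is given by (13). This represents the full solution without spherical functions. It remains a series, and we do not claim a closed determinantal or Pfaffian form for $\beta\neq2$.

---

[1] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[2] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra and N. Kumar, Ann. Phys. **181**, 290 (1988).

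[3] C. W. J. Beenakker and B. Rejaei, Phys. Rev. Lett. **71**, 3689 (1993); Phys. Rev. B **49**, 7499 (1994).

[4] M. Caselle, Phys. Rev. Lett. **74**, 2776 (1995).

[5] G. Heckman and H. Schlichtkrull, *Harmonic Analysis and Special Functions on Symmetric Spaces* (Academic Press, 1994); E. M. Opdam, Acta Math. **175**, 75 (1995).

[6] B. Schapira, arXiv:math/0605045.

[7] K. Frahm, Phys. Rev. Lett. **74**, 4706 (1995).

[8] D. Wang and T. Wolfs, arXiv:2610.27532.

[9] M. R. Zirnbauer, Phys. Rev. Lett. **69**, 1584 (1992); A. D. Mirlin, A. Müller-Groeling and M. R. Zirnbauer, Ann. Phys. **236**, 325 (1994).

[10] P. W. Brouwer and K. Frahm, Phys. Rev. B **53**, 1490 (1996), arXiv:cond-mat/9508056.

[11] E. Khalaf, Ph.D. thesis, Stuttgart (2016); D. S. Antonenko, E. Khalaf, P. M. Ostrovsky and M. A. Skvortsov, arXiv:2007.10815.

[12] P. A. Mello and A. D. Stone, Phys. Rev. B **44**, 3559 (1991).

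[13] S. Bachmann, M. Butz and W. De Roeck, arXiv:1204.0823.

[14] Yu. A. Neretin, arXiv:math/9911020 and arXiv:math/0012220; J. V. Stokman, Trans. Amer. Math. Soc. **352**, 1527 (2000).

[15] M. Novaes, arXiv:0805.4590; B. A. Khoruzhenko, D. V. Savin and H.-J. Sommers, Phys. Rev. B **80**, 125301 (2009).

[16] G. Zhang, arXiv:math/0503735.

[17] A. Unterberger and H. Upmeier, Commun. Math. Phys. **164**, 563 (1994).

[18] R. P. Stanley, Adv. Math. **77**, 76 (1989); I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Sec. VI.10.

[19] A. Okounkov, Transform. Groups **3**, 181 (1998); T. H. Koornwinder, arXiv:1408.5993, Secs. 7 and 9.

[20] S. Sahi and G. Zhang, arXiv:1606.05276.
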